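\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\Mods}{\mathcal{M}}
\newcommand{\FOC}{\mathrm{FOC}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\qr}{\mathrm{qr}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{An all-or-nothing law for model classes\\ of first-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper determines when first-order logic with limited resources can identify a random finite model. We treat graphs and all finite relational vocabularies of maximum arity $r\geq 2$, and we limit both the number of variables and the threshold up to which the logic can count. For almost every model, the following holds simultaneously for all thresholds and all numbers of variables from $r$ upwards. Either the model satisfies the extension axioms of the logic, and thus lies in a single generic class, or the logic identifies it up to isomorphism. Without counting, the quantifier rank needed for identification exceeds the number of variables by at most one, and this is optimal. In particular, for every constant $p$, the logical width and depth of the random graph $G(n,p)$ are concentrated on two explicit consecutive values. This closes a gap of order $\log\log n$ left by Kim, Pikhurko, Spencer and Verbitsky. We also obtain the phase transitions of class size and entropy for these logics, and show that for typical models the larger class has the shorter description.
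\end{abstract}

\section{Introduction}

This paper studies how the equivalence classes of first-order logic change when the logic is given more resources. Jaakkola, Kuusisto and Vilander \cite{monotone} analysed the corresponding question for unary models of size $n$ and the logic $\mathrm{GMLU}_d$, which is essentially one-variable logic with counting up to the threshold $d$. They showed that along a natural partial order, and for large $n$, larger classes need longer descriptions. They also found a phase transition in $d$, where a class containing almost all models gives way to classes of vanishing probability. They asked how these results lift to first-order logic, with the number of variables and the quantifier rank as parameters. We answer this for typical models over every relational vocabulary that is not unary.

Let $\FOC^{k+1}_d$ be first-order logic with $k+1$ variables and counting up to $d$. The case $d=1$ is ordinary $(k+1)$-variable logic. For a model $\MM$, let $\delta_k(\MM)$ be the least number of elements realizing an atomic type over $k$ distinct elements. The condition $\delta_k(\MM)\geq d$ is the \emph{extension axiom} of $\FOC^{k+1}_d$. The classical proof of the zero-one law shows that all models of this axiom are equivalent in the logic. That proof gives no information about the models where the axiom fails, and one could expect them to fall into classes of many different sizes.

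We prove that this does not happen. Let $r\geq2$ be the maximum arity of the vocabulary. With limit probability one, a random model $\MM$ satisfies, \emph{simultaneously for all $k\geq r-1$ and $d\geq 1$},
\[
\FOC^{k+1}_d\text{ identifies $\MM$ up to isomorphism}\ \Leftrightarrow\ \delta_k(\MM)<d.
\]
Thus one missing witness over one tuple lets the logic describe the entire model, with no additional variable and no increase of the threshold. The condition $k\geq r-1$ is necessary, since fewer than $r$ variables cannot inspect a relation on $r$ distinct elements. The result holds for the uniform distribution and, more generally, for arbitrary constant probabilities of the relations.

We then compare the two parametrizations of ordinary first-order logic. Let $\var(\MM)$ and $\qr(\MM)$ be the least number of variables and the least quantifier rank of a first-order sentence identifying $\MM$. These are also known as the logical width and depth of $\MM$. With limit probability one,
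\[
\var(\MM)=1+\min\{k\mid \delta_k(\MM)=0\}
\quad\text{and}\quad
\var(\MM)\leq\qr(\MM)\leq\var(\MM)+1.
\]
The additional quantifier is sometimes needed. For the random graph $G(n,p)$ with constant $p\leq 1/2$, each of the two parameters equals
\[
\big\lceil \log_{1/p}n-2\log_{1/p}\ln n+\log_{1/p}\ln(1/p)+o(1)\big\rceil+1 .
\]

For the partition of the set $\Mods$ of all models with domain $\{1,\dots,n\}$, we obtain the following picture. Here $g$ is the proportion of models that satisfy the extension axiom.
\begin{itemize}
\item Almost every model lies either in the \emph{generic class}, of size $g|\Mods|$, or in an isomorphism class, of size $n!$.
\item The expected Boltzmann entropy is $(g+o(1))\log|\Mods|$. Hence essentially all of it disappears at the phase transition. For $\mathrm{GMLU}_d$ it is asymptotically $\log|\Mods|$ for every $d$ \cite{monotone}.
\item The generic class has description complexity $O(n\log n)$, while a typical isomorphism class has description complexity $\Omega(n^r/\log n)$. On typical models, the connection between size and description length is therefore decreasing.
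\end{itemize}

We next discuss related work. The zero-one law is due to Glebskii et al.\ \cite{glebskii} and Fagin \cite{fagin}. Its finite-variable form is treated in \cite{kv}, and extension axioms with many witnesses appear in \cite{bg}. At the other extreme, the theorem of Babai, Erd\H{o}s and Selkow \cite{bes} implies that two variables with unrestricted counting identify almost all graphs \cite{il}. Our theorem gives the exact boundary between these two phenomena. For example, two variables identify a random graph $G$ precisely when $d$ exceeds the minimum degree of $G$ or of its complement.

The closest earlier result is that of Kim, Pikhurko, Spencer and Verbitsky \cite{kpsv}; see also the survey \cite{survey}. They proved the lower bound in the above formula for $G(n,p)$, and an upper bound that is larger by a term of order $\log\log n$. For $p=1/2$ and infinitely many $n$ they narrowed the depth down to five values, remarking that the method does not seem to work for other $p$. Benjamini and Zhukovskii \cite{bz} considered the weaker task of distinguishing two independent copies of $G(n,1/2)$. They confined the required number of variables to three values, or to four if the sentence is chosen in advance. Our results give two values in both cases. Links between entropy and description complexity are studied further in \cite{stacs,unary}.

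Our proofs use several known ideas. Rare tuples serve as definable landmarks in \cite{kpsv}, and non-extendible tuples are tagged by their induced subgraphs in \cite{bz}. Naming elements by their adjacencies to a small set is the sieve method of \cite{bes,kpsv}, and refinement by degrees and their residues goes back to \cite{bes,bk}. Two further arguments make the bounds exact. For quantifier rank, we show that a tuple is determined by the diagrams of its non-extendible completions. For variables, we show that a violation of the extension axiom yields a small definable set with at least $k$ elements. Far fewer than $k$ variables are needed to keep these elements named, and the variables saved suffice to name all the others. When the logic counts very high, we instead use this set to start a refinement by degrees.

The paper is organized as follows. Section \ref{prelim} contains the preliminaries. Section \ref{rank} bounds the quantifier rank, and Section \ref{law} proves the all-or-nothing law. Section \ref{phase} derives the phase transitions and the results on description complexity. Section \ref{conclusion} lists some open questions.

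\section{Preliminaries}\label{prelim}

Fix a finite vocabulary $\tau$ of relation symbols with positive arities, the largest being $r\geq 2$. Let $\Mods$ be the set of $\tau$-models with domain $W=\{1,\dots,n\}$. A \textbf{fact} is an expression $R(a_1,\dots,a_s)$, where $R\in\tau$ has arity $s$ and $a_1,\dots,a_s\in W$. Its \textbf{support} is $\{a_1,\dots,a_s\}$. In the \textbf{random model} $\MM$ the facts are independent, and those with the symbol $R$ are true with a constant probability $p_R\in(0,1)$. The uniform distribution on $\Mods$ is the case $p_R=1/2$.

Everything below also applies to \textbf{graphs}. In that case $\tau=\{E\}$, all models are symmetric and irreflexive, and there is one fact $E(a,b)=E(b,a)$ for each pair of distinct elements.

Complementing a relation does not affect our questions, so we assume $p_R\leq 1/2$ for all $R$. Put $p=\min_R p_R$. Each fact then has each truth value with probability in $[p,1-p]$. We fix a symbol $R$ of arity $r$ and write $E(x,y)$ for $R(x,y,\dots,y)$. An element $c\notin\{a,b\}$ \textbf{separates} $a$ and $b$ if exactly one of $E(c,a)$ and $E(c,b)$ holds. For distinct $a,b,c$ this has probability at least $p$.

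We write $\lambda=\ln n$, and $\log$ is the binary logarithm. An event holds \textbf{with high probability} (w.h.p.) if its probability tends to one as $n\to\infty$. In estimates we assume that $n$ is large. Implicit constants may depend on $\tau$, the numbers $p_R$ and a fixed $\eps$, but never on $k$ or $d$.

The logic $\FOC^k_d$ has $k$ variables, which may be requantified. Its formulas are built from literals, including equalities and inequalities, by $\land$, $\lor$, the quantifiers $\exists^{\geq i}$ for $1\leq i\leq d$, and their duals. Negation is understood to be pushed to the literals. A sentence \textbf{identifies} $\MM$ if its models, of any size, are exactly the isomorphic copies of $\MM$. The numbers $\var(\MM)$ and $\qr(\MM)$ refer to identifying sentences without counting. A sentence of quantifier rank $k$ can be rewritten with $k$ variables, so $\var(\MM)\leq\qr(\MM)$.

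A \textbf{tuple} always has distinct entries, and in set-theoretic expressions it stands for the set of its entries. The \textbf{diagram} $\Delta_{\bar a}(\bar x)$ of $\bar a$ is the conjunction of all literals true of $\bar a$. A model is \textbf{rigid} if its only automorphism is the identity.

A \textbf{$k$-atom} is a relational atomic formula in the variables $x_1,\dots,x_k,y$ in which $y$ occurs. For graphs, the $k$-atoms are just the formulas $E(x_i,y)$. Let $N_k\geq k$ be the number of $k$-atoms. A \textbf{partial $k$-type} $\pi$ is a consistent conjunction of $k$-atoms and their negations. It is a \textbf{$k$-type} if it decides every $k$-atom. For a $k$-tuple $\bar a$, we put
\[
\pi(\bar a)=\{b\notin\bar a\mid \MM\vDash\pi(\bar a,b)\}.
\]
When $\pi$ is a $k$-type, this set is a \textbf{cell} of $\bar a$. We let $\delta_k=\delta_k(\MM)$ be the minimum size of a cell of a $k$-tuple, with $\delta_k=0$ if there is no $k$-tuple. Note that $\delta_{k+1}\leq\delta_k$. The least $k$ with $\delta_k=0$ is denoted by $\ext(\MM)$.

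In the random model, the elements $b\notin\bar a$ belong to $\pi(\bar a)$ independently, with a probability that we denote by $\rho(\pi)$. The \textbf{full} $k$-type, which has no negations, has the least probability $\rho_k$. We put $\mu_k=n\rho_k$. Directly from the definitions,
\[
N_k=\Theta(k^{r-1}),\qquad p^{N_k}\leq\rho_k\leq 2^{-N_k},\qquad \rho_{k+1}\leq\rho_k/2 .
\]
Let $K$ be the least $k$ with $\mu_k\leq 1$. These bounds give $K\leq N_K=O(\lambda)$ and
\begin{equation}\label{eq:k}
k=\Theta(\lambda^{1/(r-1)})\quad\text{whenever $k\leq K$ and $\mu_k\leq\lambda^{20}$.}
\end{equation}
For $|\eps|\leq 1/10$, we define
\[
h_\eps=\min\{k\geq 1\mid \mu_k\leq(1-\eps)k\lambda\}.
\]
We have $h_\eps\leq K$, and \eqref{eq:k} applies to $k=h_\eps$.

\begin{proposition}[Chernoff bound \cite{mu}]
If $X$ is a sum of independent $0$-$1$-valued random variables and $\Ex X=m$, then $\Pr[|X-m|\geq s]\leq 2e^{-s^2/(2m+s)}$ for all $s>0$.
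\end{proposition}

We collect three standard properties of random models.

\begin{lemma}\label{typical}
With high probability, the following hold.
\begin{enumerate}
\item[(T1)] For all $k\leq K$, all partial $k$-types $\pi$ and all $k$-tuples $\bar a$, the number $|\pi(\bar a)|$ differs from $n\rho(\pi)$ by at most $n\rho(\pi)/\lambda+\lambda^4$.
\item[(T2)] Any two distinct elements are separated by at least $pn/2$ elements.
\item[(T3)] The model $(W,E)$ is rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
The mean $m$ of $|\pi(\bar a)|$ lies between $n\rho(\pi)-K$ and $n\rho(\pi)$. The Chernoff bound with $s=m/\lambda+\lambda^4/2$ gives failure probability $e^{-\Omega(\lambda^3)}$. There are at most $(K+1)n^K3^{N_K}=e^{O(\lambda^2)}$ choices of $k,\pi,\bar a$, so (T1) follows. Property (T2) is also immediate from the Chernoff bound.

A permutation that moves $s$ elements moves at least $s(n-2)/2$ unordered pairs. Along a cycle of $i\geq2$ pairs, it preserves $E$ with probability at most $(1-p)^{i-1}\leq(1-p)^{i/2}$. Hence (T3) fails with probability at most $\sum_{s\geq2}n^s(1-p)^{s(n-2)/4}=o(1)$.
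\end{proof}

The next proposition is the classical half of our law.

\begin{proposition}\label{generic}
All models with $\delta_k\geq d$ satisfy the same sentences of $\FOC^{k+1}_d$, and none of them is identified by such a sentence.
\end{proposition}
\begin{proof}
Take two such models. We show by induction on formulas that assignments satisfying the same literals satisfy the same formulas. A formula $\exists^{\geq i}y\,\varphi$ has at most $k$ free variables. By the induction hypothesis, its witnesses are some of the values of these variables together with some cells of the tuple of values, and the same variables and types occur in both models. If a cell occurs, both models have at least $d\geq i$ witnesses. Otherwise they have equally many witnesses. The other cases are trivial or dual.

For fixed $k$ and $d$, property (T1) provides arbitrarily large models with $\delta_k\geq d$. This gives the second claim.
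\end{proof}

\section{Quantifier rank}\label{rank}

In this section we fix $0<\eps\leq 1/10$, put $k=h_\eps$, and identify the random model by a sentence of quantifier rank $k+1$. The idea is to describe a tuple of length $j<k$ by listing the ways of completing it to a $k$-tuple that lacks a witness.

We first choose the property required of the witness. Start from the full $k$-type. Delete the atoms that contain $x_k$, other than $E(x_k,y)$, one at a time, for as long as the probability stays at most $(1-\eps)k\lambda/n$. Call the resulting partial type $\theta$, and write
\[
\rho=\rho(\theta),\qquad \nu=n\rho=\alpha k\lambda .
\]
If the deletions stop early, then $\nu>p(1-\eps)k\lambda$. Otherwise $\nu\geq p\mu_{k-1}>p(1-\eps)(k-1)\lambda$. In both cases $p/2\leq\alpha\leq1-\eps$. Note that $\theta$ contains the full $(k-1)$-type and all the atoms $E(x_i,y)$.

By \eqref{eq:k}, there is a constant $0<\gamma\leq1$ such that $(1-p)^{N_j}\leq n^{-\gamma}$ for all $j\geq\eps k/3$. We define
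\[
\eta=\min\{\eps/2,\gamma p/8\},\qquad \ell=\lceil(\alpha+\eta)k\rceil,\qquad j=k-\ell .
\]
Then $j\geq\eps k/3$. Both $j$ and $\ell$ have order $\lambda^{1/(r-1)}$, so $2^\ell$ grows faster than every power of $\lambda$.

A \textbf{completion} of a $j$-tuple $\bar a$ is an $\ell$-tuple $\bar b$, disjoint from $\bar a$, such that $\theta(\bar a\bar b)=\emptyset$. Let $t=\lceil4\log\lambda\rceil\leq j$. The \textbf{label} of $b\notin\bar a$ over $\bar a$ is the sequence of truth values of $E(a_1,b),\dots,E(a_t,b)$. For each label except the all-true one, the elements with that label form a \textbf{pool} of $\bar a$.

\begin{lemma}\label{existence}
With high probability, every $j$-tuple has at least $\lambda^3$ pools that contain a completion.
\end{lemma}
\begin{proof}
Fix $\bar a$, and expose the facts whose support has at most one element outside $\bar a$. This determines the pools and the cell $Y$ of the full $j$-type, which is disjoint from the pools. Note that $\mu_j\geq2^{\ell-1}\mu_{k-1}\geq2^{\ell-1}$. Hence, if (T1) holds, then $|Y|\leq(1+o(1))\mu_j$ and every pool has at least $np^t/2$ elements. We condition on an outcome with these two properties.

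Put $q=\rho/\rho_j\leq2^{-\ell}$, so that $q|Y|\leq(1+o(1))\nu$. If $\bar b$ lies in a pool, then $\theta(\bar a\bar b)\subseteq Y$, and the elements of $Y$ belong to $\theta(\bar a\bar b)$ independently with probability $q$. The facts that decide this are different for different pools.

In one pool, choose $\ell$ disjoint sets of size $m=\lfloor np^t/(2\ell)\rfloor=n^{1-o(1)}$. Let $X$ count the completions in their Cartesian product. Each tuple in the product is a completion with probability $(1-q)^{|Y|}$. Suppose that $\bar b$ and $\bar b'$ differ in $u$ coordinates. As $\theta$ contains all atoms $E(x_i,y)$, an element of $Y$ lies in $\theta(\bar a\bar b)\cap\theta(\bar a\bar b')$ with probability at most $q2^{-u}$. Thus both tuples are completions with probability at most
\[
(1-2q+q2^{-u})^{|Y|}\leq(1-q)^{2|Y|}\exp\big((1+o(1))\nu2^{-u}\big).
\]
The proportion of pairs that differ in exactly $u$ coordinates is at most $(\ell/m)^{\ell-u}$. Therefore
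\[
\frac{\Ex X^2}{(\Ex X)^2}\leq\sum_{u=0}^{\ell}(\ell/m)^{\ell-u}\exp\big((1+o(1))\nu2^{-u}\big).
\]
The term $u=\ell$ is $1+o(1)$. For $u<\ell$ we have $2^{-u}\leq(\ell-u)/\ell$, and the choice of $\ell$ gives $\nu\leq\ell\lambda/(1+\eta)$. The corresponding term is thus at most $n^{-(\ell-u)\eta/2}$. The sum is $1+o(1)$, and so $\Pr[X>0]\geq(\Ex X)^2/\Ex X^2\geq1/2$.

There are at least $\lambda^4-1$ pools, and they succeed independently. Fewer than $\lambda^3$ succeed with probability $e^{-\Omega(\lambda^4)}$. A union bound over the $e^{O(\lambda^2)}$ tuples $\bar a$ finishes the proof.
\end{proof}

Next we show that two different sets cannot have many matching completions. Let $w=\lceil3/\eta\rceil$. A \textbf{configuration} consists of two $j$-tuples $\bar a,\bar a'$ with different sets of entries, and $\ell$-tuples $\bar b_i,\bar b_i'$ for $1\leq i\leq w$, such that the sets $\bar b_i\cup\bar b_i'$ are disjoint from each other and from $\bar a\cup\bar a'$. It is \textbf{matched} if for every $i$, the tuple $\bar b_i$ is a completion of $\bar a$, the tuple $\bar b_i'$ is a completion of $\bar a'$, and $\bar a\bar b_i$ and $\bar a'\bar b_i'$ have the same diagram.

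\begin{lemma}\label{nomatch}
With high probability, no configuration is matched.
\end{lemma}
\begin{proof}
Fix a configuration. Let $Z$ be the set of its elements, and put $u_i=|\bar b_i'\setminus\bar b_i|$. We estimate two independent events that are necessary for a match.

\smallskip\noindent\textbf{(1)} No element outside $Z$ satisfies $\theta$ over any of the $2w$ tuples $\bar a\bar b_i$, $\bar a'\bar b_i'$. The tuple $\bar a'\bar b_i'$ has at least $u_i+1$ entries outside $\bar a\bar b_i$. Of two tuples with different indices, each has at least $\ell$ entries outside the other. By the Bonferroni inequality, an element outside $Z$ satisfies $\theta$ over one of the tuples with probability at least
\[
\rho\Big(\sum_{i=1}^w(2-2^{-u_i-1})-2w^22^{-\ell}\Big).
\]
The $(1-o(1))n$ elements outside $Z$ behave independently. The event therefore has probability at most $\prod_i n^{-(2-2^{-u_i-1})\alpha k+o(k)}$.

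\smallskip\noindent\textbf{(2)} The diagrams agree. This concerns only facts supported in $Z$. For each $i$, consider the $u_iN_j$ facts whose support has exactly one element outside $\bar a'$, that element being in $\bar b_i'\setminus\bar b_i$. These facts are all different, and none of them is supported in any of the tuples $\bar a\bar b_{i'}$. Once the diagrams of those tuples are exposed, the event prescribes the truth values of all these facts. Its probability is thus at most $\prod_i n^{-\gamma u_i}$.

\smallskip
Given $u_i$, there are at most $n^{\ell+u_i}(\ell+1)^\ell=n^{\ell+u_i+o(k)}$ choices of $\bar b_i$ and $\bar b_i'$. The expected number of matched configurations is therefore at most
\[
n^{2k+o(k)}\Big(\sum_{u=0}^\ell n^{f(u)}\Big)^{w},\quad\text{where } f(u)=\ell+(1-\gamma)u-(2-2^{-u-1})\alpha k .
\]
If $u\leq\sqrt k$, then $f(u)\leq(\eta-\alpha/2)k+o(k)$. If $u>\sqrt k$, then
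\[
f(u)\leq(2-\gamma)\ell-2\alpha k+o(k)\leq(2\eta-\gamma\alpha)k+o(k).
\]
Since $\alpha\geq\gamma\alpha\geq4\eta$, we have $f(u)\leq-\eta k+o(k)$ in both cases. As $w\eta\geq3$, the expectation is at most $n^{-k+o(k)}=o(1)$.
\end{proof}

\begin{lemma}\label{tuples}
With high probability, for every $r$-tuple $\bar c$ there is a first-order formula $\psi_{\bar c}(x_1,\dots,x_r)$ of quantifier rank at most $k+1-r$ that logically implies $\Delta_{\bar c}$ and is satisfied in $\MM$ by $\bar c$ alone.
\end{lemma}
\begin{proof}
For a $j$-tuple $\bar a$, define
\[
\Phi_{\bar a}(\bar x):=\Delta_{\bar a}(\bar x)\land\bigwedge_{\bar b}\exists\bar z\,\Big(\Delta_{\bar a\bar b}(\bar x,\bar z)\land\forall y\,\big(y\in\bar x\bar z\lor\neg\theta(\bar x,\bar z,y)\big)\Big).
\]
Here $\bar b$ ranges over the completions of $\bar a$, and $y\in\bar x\bar z$ is a disjunction of equalities. The formula has rank at most $\ell+1$ and holds of $\bar a$.

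Assume the conclusions of Lemmas \ref{existence} and \ref{nomatch}, and suppose that $\bar a'$ satisfies $\Phi_{\bar a}$. Take at least $\lambda^3$ completions $\bar b_i$ of $\bar a$ from different pools, and let $\bar b_i'$ be corresponding witnesses for $\bar a'$. The entries of $\bar b_i'$ have the same label over $\bar a'$ as the entries of $\bar b_i$ have over $\bar a$. Hence the tuples $\bar b_i'$ are pairwise disjoint, and each element lies in at most two of the sets $\bar b_i\cup\bar b_i'$. At most $4j$ of these sets meet $\bar a\cup\bar a'$, and each meets at most $2\ell$ others. Since $k=O(\lambda)$, we can greedily select $w$ of them that are disjoint from each other and from $\bar a\cup\bar a'$. There is no matched configuration, so $\bar a'$ has the same set of entries as $\bar a$. It also has the same diagram. Thus $\bar a'=\bar a$ whenever $\bar a$ induces a rigid submodel.

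It remains to extend $\bar c$ to such a tuple. By (T3) applied to models of size $j$, a fixed $j$-element superset of $\bar c$ induces a rigid submodel with probability $1-o(1)$. This stays true given the diagram of $\bar c$, because each possible diagram has probability bounded away from zero. Using disjoint sets of new elements, we get $\lfloor(n-r)/j\rfloor$ conditionally independent trials. By a union bound, w.h.p.\ every $\bar c$ is the initial segment of a $j$-tuple $\bar a$ inducing a rigid submodel. We then put $\psi_{\bar c}:=\exists x_{r+1}\dots\exists x_j\,\Phi_{\bar a}$.
\end{proof}

The formulas $\psi_{\bar c}$ can be combined without any loss of rank.

\begin{theorem}\label{rankthm}
For every fixed $0<\eps\leq1/10$, w.h.p.\ $\qr(\MM)\leq h_\eps+1$.
\end{theorem}
\begin{proof}
Take the formulas of Lemma \ref{tuples}. For $a\in W$, let $\chi_a(x)$ be the disjunction, over all $\bar c$ and $i$ with $c_i=a$, of the formula obtained from $\psi_{\bar c}$ by putting $x$ in place of $x_i$ and quantifying the other $r-1$ variables existentially. It has rank at most $k$ and holds in $\MM$ of $a$ alone. The sentence
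\[
\bigwedge_a\exists x\,\chi_a\ \land\ \bigwedge_{a\neq b}\forall x\,(\neg\chi_a\lor\neg\chi_b)\ \land\ \forall x_1\dots\forall x_r\Big(\bigvee_{i<i'}x_i=x_{i'}\lor\bigvee_{\bar c}\psi_{\bar c}\Big)
\]
has rank at most $k+1$ and is true in $\MM$.

Let $\NN$ be any model of it. By the first two conjuncts, $\NN$ has at least $n\geq r$ elements. By the last two, each element satisfies $\chi_a$ for exactly one $a$. This gives a map $F$ from $\NN$ onto $W$. Every $r$-tuple of $\NN$ satisfies some $\psi_{\bar c}$. It then has the diagram of $\bar c$, and $F$ sends it to $\bar c$ by the definition of the formulas $\chi_a$. Since $r\geq2$ is the maximum arity, $F$ is injective and is an isomorphism.
\end{proof}

\section{An all-or-nothing law}\label{law}

Let $h=h_{1/10}$. Theorem \ref{rankthm} takes care of all $k\geq h$. \emph{In the lemmas of this section, $k$ ranges over $1\leq k<h$}, so that $\mu_k>0.9k\lambda$. In this range the extension axiom may fail at just one set of $k$ elements, and we must extract the whole model from that failure.

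\subsection{Combinatorics of minimum cells}

A $k$-element set is \textbf{critical} if a tuple enumerating it has a cell of size $\delta_k$. This does not depend on the enumeration. Let $S_k$ be the union of the critical $k$-element sets. If $d>\delta_k$, then criticality is expressible in $\FOC^{k+1}_d$, by saying that some cell has fewer than $\delta_k+1$ elements. We show that critical sets are scarce, first for $\delta_k\geq1$ and then for $\delta_k=0$.

\begin{lemma}\label{switching}
With high probability, $|S_k|\leq\lambda^7$ for every $k$ with $\delta_k\geq1$.
\end{lemma}
\begin{proof}
We use a switching argument. Fix $k$ and $s\geq1$. Let $\mathcal{A}_s$ be the set of models that satisfy (T1), $\delta_k=s$ and $|S_k|>\lambda^7$. Join $\MM\in\mathcal{A}_s$ to $\MM'$ if $\delta_k(\MM')=s-1$ and $\MM'$ is obtained by changing the truth value of one fact $E(a,b)$ with $a\neq b$. Such a change alters each cell by at most one element, and $\Pr[\MM]\leq\Pr[\MM']/p$.

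Let $\MM\in\mathcal{A}_s$. Each $a\in S_k$ lies in a tuple that has a cell of size $s$. For each $b$ in that cell, changing $E(a,b)$ removes $b$ from the cell. A fact arises from at most two pairs $(a,b)$, so $\MM$ is joined to at least $s\lambda^7/2$ models.

Conversely, let $\MM'$ be joined to some model of $\mathcal{A}_s$. Then $\MM'$ satisfies (T1) up to an additional error of one. Fix a cell $\pi(\bar a)$ of size $s-1$ in $\MM'$. We have $n\rho(\pi)=O(s\lambda^4)$. In every model of $\mathcal{A}_s$ joined to $\MM'$, this cell has one more element $b$. In $\MM'$, the type of $b$ over $\bar a$ differs from $\pi$ in exactly one of the at most $2k$ atoms $E(x_i,y)$, $E(y,x_i)$, and so $b$ determines the changed fact. Each of these types has probability at most $\rho(\pi)/p$. Hence there are $O(ks\lambda^4)=O(s\lambda^5)$ possibilities for $b$.

Summing $\Pr[\MM]$ over the joined pairs gives
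\[
\Pr[\mathcal{A}_s]\cdot s\lambda^7/2\leq O(s\lambda^5)\cdot\Pr[\delta_k=s-1].
\]
Thus $\sum_{s\geq1}\Pr[\mathcal{A}_s]=O(\lambda^{-2})$. There are $O(\lambda)$ values of $k$, and (T1) holds w.h.p.
\end{proof}

\begin{lemma}\label{overlap}
With high probability, for every $k$ with $\mu_k\leq\lambda^{20}$ and $\delta_k=0$, any two different critical sets have fewer than $3k/4$ common elements.
\end{lemma}
\begin{proof}
Let $\bar a,\bar a'$ be $k$-tuples with different sets of entries, and let $\pi,\pi'$ be $k$-types. Choose $i$ with $a_i'\notin\bar a$, and let $q$ be the probability of the truth value that $\pi'$ gives to $E(x_i,y)$. An element outside both tuples lies in $\pi(\bar a)\cup\pi'(\bar a')$ with probability at least
\[
\rho(\pi')+(1-q)\rho(\pi)\geq\tfrac32\rho_k .
\]
The inequality is clear for $q\leq1/2$. For $q>1/2$ it follows from $\rho(\pi')\geq\rho_kq/(1-q)\geq2q\rho_k$. Both cells are therefore empty with probability at most $(1-\frac32\rho_k)^{n-2k}\leq n^{-1.35k+o(k)}$.

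At most $n^{5k/4}(k+1)^k$ pairs of tuples have $3k/4$ or more common entries, and there are $4^{N_k}\leq n^2$ pairs of types. By \eqref{eq:k}, the values of $k$ considered tend to infinity. The failure probability is thus at most $\sum_k n^{-k/10+o(k)}=o(1)$.
\end{proof}

\subsection{Naming the elements}

Fix the logic $\FOC^{k+1}_d$, and let $\bar a$ be a tuple of at most $k-1$ \textbf{parameters}. A set $X\subseteq W$ is \textbf{definable over} $\bar a$ if $X=\{b\mid\MM\vDash\varphi(\bar a,b)\}$ for a formula $\varphi(\bar x,y)$ of the logic. An element is definable if its singleton is.

At least two variables are not occupied by the parameters. Since the logic is closed under permuting variables, any of these spare variables can play the role of $y$. A formula may requantify all $k+1$ variables internally, so a definable set stays definable when more parameters are added. If $\varphi$ defines an element $c$, then $\exists z(\varphi(\bar x,z)\land E(z,y))$ expresses $E(c,y)$. This gives the following principle.
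\begin{enumerate}
\item[($*$)] If $X$ is definable over $\bar a$, and any two elements of $X$ are separated by an element definable over $\bar a$, then every element of $X$ is definable over $\bar a$.
\end{enumerate}

We treat small and large cells separately. When cells are small, there are many variables.

\begin{lemma}\label{small}
With high probability, for all $k$ with $\mu_k\leq\lambda^{20}$ and all $d>\delta_k$, there is a tuple of at most $k-1$ parameters over which every element is definable.
\end{lemma}
\begin{proof}
For each such $k$, delete atoms from the full $k$-type to obtain a partial type $\pi$ with $\lambda^{20}\leq n\rho(\pi)\leq\lambda^{20}/p$. By (T1), we have $|\pi(\bar s)|=\Theta(\lambda^{20})$ for every $k$-tuple $\bar s$. The set $\pi(\bar s)$ is independent of the facts $E(b,c)$ with distinct $b,c\notin\bar s$. Given that it has this size, its elements fail to separate some pair outside $\pi(\bar s)\cup\bar s$ with probability at most $n^2(1-p)^{\Omega(\lambda^{20})}$. By a union bound, w.h.p.\ this happens for no $k$ and $\bar s$. We assume this, together with the conclusions of Lemmas \ref{typical}, \ref{switching} and \ref{overlap}.

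By (T2) and averaging, for any collection of pairs there is an element separating a proportion at least $p/2$ of them. Hence all pairs in a set of size $\lambda^{O(1)}$ can be separated using $O(\log\lambda)$ elements. By ($*$), if such a set is definable, then $O(\log\lambda)$ additional parameters make each of its elements definable.

We first find a definable set $S$ with $k\leq|S|\leq\lambda^7$. If $\delta_k\geq1$, we take $S=S_k$, which needs no parameters. If $\delta_k=0$, we let $S$ be a critical set and use $\lceil3k/4\rceil$ of its elements as parameters. By Lemma \ref{overlap}, an element lies in $S$ exactly when some critical set contains both it and the parameters. This is expressible with $k+1$ variables.

Add $O(\log\lambda)$ parameters to make every element of $S$ definable, and choose a $k$-tuple $\bar s$ in $S$. A literal of $\pi(\bar s,y)$ mentions at most $r-1$ entries of $\bar s$. It can thus be expressed with $r$ spare variables, by quantifying over those entries and asserting their definitions. Hence $\pi(\bar s)$ is definable. Add $O(\log\lambda)$ further parameters to make each of its elements definable. Now ($*$) applies to the complement of $\pi(\bar s)\cup\bar s$, so all elements are definable.

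We have used at most $3k/4+O(\log\lambda)$ parameters. By \eqref{eq:k}, this is at most $k+1-r\leq k-1$, so the required spare variables are available.
\end{proof}

When cells are large, the logic may have only two variables, and we rely on counting. We need the following estimate. If $X$ is binomial with variance $\sigma^2$ and $m\geq2$, then for every $s$,
\begin{equation}\label{eq:mod}
\big|\Pr[X\equiv s\ (\mathrm{mod}\ m)]-1/m\big|\leq e^{-8\sigma^2/m^2}.
\end{equation}
Indeed, let $q$ be the success probability and let $\zeta\neq1$ be an $m$th root of unity. Then $|1-\zeta|\geq4/m$, so $|1-q+q\zeta|^2=1-q(1-q)|1-\zeta|^2\leq e^{-16q(1-q)/m^2}$. Thus $|\Ex\zeta^X|\leq e^{-8\sigma^2/m^2}$, and \eqref{eq:mod} follows by Fourier inversion.

\begin{lemma}\label{large}
With high probability, for all $k$ with $\mu_k>\lambda^{20}$ and all $d>\delta_k$, there is a tuple of $k-1$ parameters over which every element is definable.
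\end{lemma}
\begin{proof}
Fix $k$ and an arbitrary set $S$ with $1\leq|S|\leq\lambda^7$. There are $e^{O(\lambda^8)}$ such choices. We establish three properties with failure probability $e^{-\Omega(\lambda^9)}$, so that afterwards we may take $S=S_k$.

Let $\bar a$ list the $k-1$ least elements outside $S$, and put $V=W\setminus(S\cup\bar a)$. Split $V$ into $V_0$ and $V_1$, placing $b$ according to the parity of $|\{s\in S\mid E(s,b)\}|$. Let $U$ be the set of elements of $V$ that realize the full $(k-1)$-type over $\bar a$, and put $U_i=U\cap V_i$.

Expose the facts whose support has at most one element of $V$. They determine all these sets. An element of $V$ falls in $V_i$ with probability in $[p,1-p]$, and independently in $U$ with probability $\rho_{k-1}$. By the Chernoff bound, with failure probability $e^{-\Omega(\lambda^{20})}$ we have
\[
|V_1|\geq pn/2\quad\text{and}\quad (p/2)\mu_{k-1}\leq|U_i|\leq(1-p/2)\mu_{k-1}\ \text{ for }i=0,1 .
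\]
We condition on such an outcome. For $b\in V$, let $\Gamma(b)$ be the set of elements of $U\setminus\{b\}$ that realize the full $k$-type over $\bar ab$. For $c\in U\setminus\{b\}$, the event $c\in\Gamma(b)$ has probability $q=\mu_k/\mu_{k-1}\leq1/2$. It depends only on facts whose support meets $V$ in $\{b,c\}$, so the events for different unordered pairs are independent. Put $m=\lceil\lambda^9\rceil$ and
\[
Z_s=\{b\in U_1\mid |\Gamma(b)\cap U_0|\equiv s\ (\mathrm{mod}\ m)\}\qquad(0\leq s<m).
\]
The three properties are the following.

\smallskip\noindent\textbf{(1)} \emph{We have $|\Gamma(b)\cap U_i|\leq(1-p/4)\mu_k$ for all $b\in V$ and $i=0,1$.} The mean is at most $(1-p/2)\mu_k$, so the failure probability is $e^{-\Omega(\lambda^{20})}$.

\smallskip\noindent\textbf{(2)} \emph{For distinct $b,b'\in V_1$, there is an $s$ with $|\Gamma(b)\cap Z_s|\neq|\Gamma(b')\cap Z_s|$.} First expose the facts whose support meets $V$ in one element of $U_1$ and one element of $U_0$. The numbers $|\Gamma(b)\cap U_0|$ for $b\in U_1$ are independent binomials with variance at least $p\mu_k/4$. By \eqref{eq:mod}, each residue has probability at least $1/(2m)$. Hence, with failure probability $e^{-\Omega(\lambda^{11})}$, every $Z_s$ has at least $|U_1|/(4m)$ elements, and then $q|Z_s|=\Omega(\lambda^{11})$.

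Now fix $b$ and $b'$. At least $m-2$ of the sets $Z_s$ contain neither of them. For these sets, the numbers $|\Gamma(b)\cap Z_s|$ and $|\Gamma(b')\cap Z_s|$ depend on facts with two elements of $V_1$, which have not been exposed. They are mutually independent binomials with variance $\Omega(\lambda^{11})$. By \eqref{eq:mod} with modulus $2$, the two numbers for a given $s$ agree with probability at most $2/3$. The remaining failure probability is at most $n^2(2/3)^{m-2}=e^{-\Omega(\lambda^9)}$.

\smallskip\noindent\textbf{(3)} \emph{Any two elements of $V_0$ are separated by an element of $V_1$.} The failure probability is at most $n^2(1-p)^{pn/2}$.

\smallskip
Thus w.h.p.\ (1)--(3) hold for all $k$ and $S$. Assume also the conclusions of Lemmas \ref{typical} and \ref{switching}. By (T1), we have $d>\delta_k\geq(1-o(1))\mu_k$. Hence $S=S_k$ is an admissible choice, and it is definable without parameters.

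We work over $\bar a$, with two spare variables. The logic can state the exact value of any count smaller than $d$. Since $|S|<d$, the sets $V_i$ and $U_i$ are definable. By (1), the counts $|\Gamma(b)\cap U_0|$ are smaller than $d$, so the sets $Z_s$ are definable. The counts $|\Gamma(b)\cap Z_s|$ are also smaller than $d$, so by (2) every element of $V_1$ is definable. By (3) and ($*$), so is every element of $V_0$. Finally, (T2) shows that any two elements of $S$ are separated by an element outside $S$, and ($*$) applies to $S$.
\end{proof}

\subsection{Connecting extension axioms and identification}

Two spare variables do not suffice to list the facts of higher arity. We therefore remove the parameters.

\begin{lemma}\label{identify}
Suppose that $k\geq r-1$, that $(W,E)$ is rigid, and that every element is definable over one tuple $\bar a$ of at most $k-1$ parameters. Then a sentence of $\FOC^{k+1}_d$ identifies $\MM$.
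\end{lemma}
\begin{proof}
Let $\varphi_b(\bar x,y)$ define $b$ over $\bar a$. With two spare variables we can write a formula $\Psi(\bar x)$ stating the following. The formulas $\varphi_b(\bar x,y)$, $b\in W$, partition the domain into singletons, and the elements given by $\varphi_b$ and $\varphi_{b'}$ are $E$-related exactly when $\MM\vDash E(b,b')$.

The tuple $\bar a$ satisfies $\Psi$. For any assignment to $\bar x$ satisfying $\Psi$ in $\MM$, the map that sends $b$ to the element given by $\varphi_b$ is an automorphism of $(W,E)$, and hence the identity. Thus $\chi_b(y):=\exists\bar x\,(\Psi\land\varphi_b)$ defines $b$ without parameters.

The identifying sentence states that the formulas $\chi_b$ partition the domain into singletons. For each fact $R(b_1,\dots,b_s)$, it also has the conjunct $\exists x_1\dots\exists x_s\big(\bigwedge_i\chi_{b_i}(x_i)\land R(x_1,\dots,x_s)\big)$, with the last atom negated if the fact is false. As $s\leq r\leq k+1$, this sentence belongs to the logic.
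\end{proof}

Together, the lemmas yield our main theorem.

\begin{theorem}\label{main}
With high probability, the following holds for all $k\geq r-1$ and $d\geq1$. The random model $\MM$ is identified by a sentence of $\FOC^{k+1}_d$ if and only if $\delta_k(\MM)<d$.
\end{theorem}
\begin{proof}
If $\delta_k\geq d$, then $\MM$ is not identified, by Proposition \ref{generic}. Suppose that $\delta_k<d$. For $k\geq h$, Theorem \ref{rankthm} gives $\var(\MM)\leq h+1\leq k+1$. For $k<h$, Lemma \ref{small} or Lemma \ref{large}, together with (T3), provides the hypotheses of Lemma \ref{identify}. All the events used hold simultaneously for all $k$ and $d$.
\end{proof}

\section{The phase transitions of first-order logic}\label{phase}

\subsection{Variables and quantifier rank}

We begin by locating the transition for logics without counting.

\begin{theorem}\label{fo}
Fix $0<\eps\leq1/10$. We have $h_\eps\leq h_{-\eps}+1$, and w.h.p.
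\[
h_{-\eps}+1\ \leq\ \ext(\MM)+1\ =\ \var(\MM)\ \leq\ \qr(\MM)\ \leq\ h_\eps+1 .
\]
In particular, w.h.p.\ $\qr(\MM)\leq\var(\MM)+1$.
\end{theorem}
\begin{proof}
The first claim follows from $\mu_{k+1}\leq\mu_k/2$. Let $k=h_{-\eps}-1$. Then $k\to\infty$ and $\mu_k>(1+\eps)k\lambda$. The expected number of empty cells of $k$-tuples is at most
\[
n^k2^{N_k}(1-\rho_k)^{n-k}\leq n^{k+1}e^{k-\mu_k}=o(1).
\]
Hence w.h.p.\ $\ext(\MM)\geq h_{-\eps}\geq r-1$. The equality now follows from Theorem \ref{main} with $d=1$ and Proposition \ref{generic}. The last inequality is Theorem \ref{rankthm}.
\end{proof}

\begin{corollary}\label{graphs}
Fix $0<p\leq1/2$ and $\xi>0$, and put
\[
\kappa=\log_{1/p}n-2\log_{1/p}\ln n+\log_{1/p}\ln(1/p).
\]
With high probability, the random graph $G=G(n,p)$ satisfies
\[
\lceil\kappa-\xi\rceil+1\leq\var(G)\leq\qr(G)\leq\lceil\kappa+\xi\rceil+1 .
\]
\end{corollary}
\begin{proof}
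Here $\mu_k=np^k$. The ratio $\mu_k/(k\lambda)$ decreases in $k$, and it equals $(1+o(1))p^{k-\kappa}$ when $k-\kappa$ is bounded. For small enough $\eps$, this gives $h_{-\eps}\geq\lceil\kappa-\xi\rceil$ and $h_\eps\leq\lceil\kappa+\xi\rceil$.
\end{proof}

The same bounds apply to both quantities studied in \cite{bz}. Indeed, two independent copies of $G(n,1/2)$ are w.h.p.\ equivalent for $h_{-\eps}$ variables. With $h_\eps+1$ variables both are identified, and they are non-isomorphic. Moreover, each isomorphism class has probability $o(1)$, so some disjunction of identifying sentences is true with probability $1/2+o(1)$.

We now show that the additional quantifier in Theorem \ref{fo} cannot be removed. Thus the exact law holds for the number of variables, but not for quantifier rank. The second moment computation below is of the kind used in \cite{bz}.

\begin{proposition}\label{gap}
Along an infinite sequence of values of $n$, the graph $G=G(n,1/2)$ w.h.p.\ satisfies $\qr(G)=\var(G)+1$.
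\end{proposition}
\begin{proof}
For large $k$, put $f(n)=\binom nk(1-2^{-k})^{n-k}$, and let $n$ be the largest integer with $f(n)\geq\sqrt k$. Then $n\geq2^k$. Since $f(n+1)\geq f(n)/2$, we also have $f(n)\leq2\sqrt k$. Taking logarithms gives $\mu_k=n2^{-k}=(1+o(1))k\lambda$.

Let $X$ count the $k$-element sets with no common neighbour, so that $\Ex X=f(n)$. The proportion of pairs of $k$-element sets with $s$ common elements is at most $(k^2/n)^s$. Both sets of such a pair are counted with probability at most $(1-2^{1-k}+2^{s-2k})^{n-2k}$. Hence
\[
\frac{\Ex X^2}{(\Ex X)^2}\leq\frac1{f(n)}+(1+o(1))\sum_{s=0}^{k-1}(k^2/n)^s\exp\big((1+o(1))k\lambda2^{s-k}\big).
\]
The term $s=0$ is $1+o(1)$. For $1\leq s<k$ we have $2^{s-k}\leq s/(2k-2)$, so the term is at most $n^{-s/3}$. Thus w.h.p.\ $X>0$, and Theorem \ref{main} gives $\var(G)\leq k+1$.

The critical sets are now the $k$-element sets with an empty cell. The expected number of vertices in such sets is at most $k2^kf(n)=o(n)$. Counting each $k$-element set once, the expected number of one-element cells is $O(nf(n))=O(n\sqrt k)$. Therefore w.h.p.\ there are distinct $a,b\notin S_k$ such that neither is the only element of a cell of a $k$-tuple containing the other. Change the adjacency of $a$ and $b$ to obtain $G'$. The two graphs have different numbers of edges, but their $k$-tuples have exactly the same empty cells.

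Consider the Ehrenfeucht--Fra\"{\i}ss\'e game with $k+1$ rounds on $G$ and $G'$. Duplicator copies the moves of Spoiler, up to and including the first move after which the chosen vertices are not contained in a critical set. At most one of $a,b$ has been chosen by then, so she has not lost. From then on, no superset of these vertices with at most $k$ elements has an empty cell in either graph. She can thus match the type of every further move. Hence $\qr(G)\geq k+2$, and Theorem \ref{fo} finishes the proof.
\end{proof}

\subsection{Class size, entropy and description complexity}

From now on the distribution is uniform, and $k\geq r-1$ and $d\geq1$ may depend arbitrarily on $n$. We consider the equivalence classes of $\FOC^{k+1}_d$ in $\Mods$, with the terminology of \cite{monotone}. There is a \textbf{dominating class} if the largest class has $(1-o(1))|\Mods|$ models. All classes are \textbf{vanishing} if the largest has $o(|\Mods|)$ models. The \textbf{Boltzmann entropy} $H_B$ is the expected value of $\log|M|$, where $M$ is the class of a random model. The \textbf{Shannon entropy} of the partition is $H_S=\log|\Mods|-H_B$.

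Let $g=\Pr[\delta_k\geq d]$. If $g>0$, then the models with $\delta_k\geq d$ are defined within $\Mods$ by
\begin{equation}\label{eq:axiom}
\forall x_1\dots\forall x_k\Big(\bigvee_{i<i'}x_i=x_{i'}\lor\bigwedge_\pi\exists^{\geq d}y\,\big(y\notin\bar x\land\pi(\bar x,y)\big)\Big),
\end{equation}
where $\pi$ ranges over the $k$-types. By Proposition \ref{generic}, they form one class, the \textbf{generic class}.

\begin{theorem}\label{classes}
Fix $0<\eps\leq1/10$. The following hold as $n\to\infty$.
\begin{itemize}
\item All but $o(|\Mods|)$ models lie in the generic class or in an isomorphism class of size $n!$ that is also a class of the logic.
\item There is a dominating class if and only if $g\to1$. All classes are vanishing if and only if $g\to0$.
\item $H_B=(g+o(1))\log|\Mods|$ and $H_S=(1-g+o(1))\log|\Mods|$.
\item If $d\leq\mu_k-4\sqrt{k\mu_k\lambda}$, or if $d=1$ and $k<h_{-\eps}$, then $g\to1$. If $d>\mu_k$ or $k\geq h_\eps$, then $g\to0$.
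\end{itemize}
\end{theorem}
\begin{proof}
The first item follows from Theorem \ref{main} and (T3). It implies that every non-generic class has size $o(|\Mods|)$, which gives the second.

The generic class contributes $g\log|\Mods|+O(1)$ to $H_B$. The classes of size $n!$ contribute at most $n\log n$, while $\log|\Mods|=\Theta(n^r)$. The remaining models contribute $o(\log|\Mods|)$. This proves the third item.

In the last item, the claims involving $h_{\pm\eps}$ follow from Theorem \ref{fo}. A $k$-tuple has $2^{N_k}=n/\mu_k$ disjoint cells, so always $\delta_k\leq\mu_k$. Finally, suppose that $1\leq d\leq\mu_k-4\sqrt{k\mu_k\lambda}$. There are at most $n^{k+1}$ cells, each with mean size between $\mu_k-1$ and $\mu_k$. By the Chernoff bound with $s=3\sqrt{k\mu_k\lambda}\leq\mu_k$, each has fewer than $d$ elements with probability at most $2n^{-3k}$. Hence $g\to1$.
\end{proof}

We measure the \textbf{size} of formulas in the manner of \cite{monotone}. Literals and binary connectives count one each, and $\exists^{\geq i}$ and its dual count $i$. The \textbf{description complexity} $C(M)$ of a class $M$ is the least size of a sentence of $\FOC^{k+1}_d$ whose models in $\Mods$ are exactly those in $M$. The lower bound in the next proof is the counting argument of \cite{stacs}.

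\begin{theorem}\label{reverse}
Take two independent random models. With high probability, for all $k\geq r-1$ and $d\geq1$, their classes $M$ and $M'$ satisfy
\[
|M|>|M'|\ \Rightarrow\ C(M)<C(M').
\]
More precisely, if $|M|>|M'|$, then $C(M)=O(n\log n)$ and $C(M')=\Omega(n^r/\log n)$.
\end{theorem}
\begin{proof}
With high probability, both models are rigid and satisfy the conclusion of Theorem \ref{main}. Each of their classes then has size at least $n!$, and is either generic or an isomorphism class. If $|M|>|M'|$, then $M$ is generic and $M'$ is an isomorphism class.

As the generic class is nonempty, we have $2^{N_k}d\leq n$ and $k\leq N_k\leq\log n$. The sentence \eqref{eq:axiom} has size $O(k^2+2^{N_k}(d+N_k))=O(n\log n)$.

Up to renaming variables, there are $2^{O(s\log s)}$ sentences of size at most $s$ in all our logics together. For $s=\beta n^r/\log n$ with a small constant $\beta>0$, this is at most $|\Mods|^{1/2}$. The isomorphism classes defined by these sentences contain at most $n!\,|\Mods|^{1/2}=o(|\Mods|)$ models. Hence w.h.p.\ $C(M')>s$.
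\end{proof}

The case $|M|>|M'|$ does occur with probability bounded away from zero. Given $k$ and $d$, let $n$ be the least domain size with $g\geq1/2$, and note that $n\geq k+d$. A random model of size $n-1$ has a cell with fewer than $d$ elements with probability above $1/2$. A new element misses a given cell with probability at least $1/2$. Thus $1/2\leq g\leq3/4$ at size $n$, and as $k+d\to\infty$ both kinds of classes carry a constant proportion of the models.

\section{Conclusion}\label{conclusion}

We have shown that on random models with a relation of arity at least two, the extension axioms are the only obstacle to identification, for every counting threshold and every number of variables from the maximum arity upwards. This determines the number of variables needed for a random model exactly, and the quantifier rank to within one. It also describes the distribution of class sizes up to a vanishing proportion of the models.

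Our results concern typical models. They leave open whether a monotone connection like that of \cite{monotone} holds among the very rare classes that arise when the logic is fixed and $n$ grows. It would also be interesting to know whether the all-or-nothing law persists when the probabilities $p_R$ tend to zero, and to find an exact combinatorial criterion for when $\qr(\MM)=\var(\MM)+1$.

\end{document}
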